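\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Top}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LK}{\mathcal{LK}}
\newcommand{\RK}{\mathcal{RK}}
\newcommand{\mSet}{\mathrm{Set}^+_{\Delta}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\CsS}{\mathrm{CsS}}
\newcommand{\QsS}{\mathrm{QsS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Fun}{Fun}
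\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\title{Quasi-unital $\infty$-Categories via Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Harpaz's theorem that quasi-unital
$\infty$-categories have the same homotopy theory as $\infty$-categories.
Starting from a quasi-unital $\infty$-category, we freely adjoin identities
and then localize at the original invertible edges. A sequential colimit of
representable presheaves shows that the mapping spaces come out unchanged.
The model structure, the completion functor and the monoidal Quillen
equivalence are all deduced from this computation.
\end{abstract}

\tableofcontents

\section*{Introduction}

In an ordinary category the composition law determines the identities. In an
$\infty$-category an identity comes with homotopies expressing its
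neutrality, and with an infinite hierarchy of coherences among them. Rezk's
\textbf{complete Segal spaces}~\cite{rez} store this data in their degeneracy
maps. Discarding those maps leaves a \textbf{semiSegal space}, which models a
non-unital $\infty$-category. Such objects occur in geometry, for instance as
cobordism categories, where composition is given and units have to be chosen.
This raises three questions:
\begin{enumerate}
\item If every object has a unit up to homotopy, do coherent units exist?
\item Are they unique?
\item Can functor categories be computed without reference to them?
\end{enumerate}

Harpaz~\cite{har} answered all three affirmatively. Call an edge of a
semiSegal space \textbf{invertible} if composing with it induces equivalences
of mapping spaces, and record these edges as a \textbf{marking}. The result is
\textbf{quasi-unital} if a marked edge leaves every object. It is
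\textbf{complete} if the source and target maps identify the space of marked
edges with the space of objects. We obtain topological categories
$\CsS\subseteq\QsS$ of complete and of quasi-unital objects. Let $\Comp$ be
Rezk's model category, and let $\F^+$ be the functor that forgets the
degeneracies of a simplicial space and marks its degenerate edges. Precise
definitions are given in \S\ref{s:prelim}.

\begin{mainthm}[Harpaz]
Marked semi-simplicial spaces form a symmetric monoidal simplicial model
category $\Comp_s$, whose cofibrations are the levelwise injections and whose
fibrant objects are the complete marked semiSegal spaces. Moreover:
\begin{enumerate}
\item The inclusion $\CsS\subseteq\QsS$ has an $\infty$-categorical left
adjoint, which exhibits $\CsS$ as the localization of $\QsS$ at the
Dwyer--Kan equivalences.
\item The functor $\F^+$ and its right adjoint $\RK^+$ form a Quillen
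equivalence between $\Comp$ and $\Comp_s$, and the lax monoidal structure
maps of $\F^+$ are weak equivalences. The functor $\RK^+$ induces an
equivalence from $\CsS$ to the topological category $\CS$ of complete Segal
spaces, and this equivalence respects internal mapping objects.
\end{enumerate}
\end{mainthm}

The aim of this paper is to give a short proof of this theorem. Here is the
idea. Given a quasi-unital $X$, freely adjoin identities to obtain an
$\infty$-category $B$. The mapping spaces of $B$ are too large, since they
contain the new identities. Now choose a chain of marked edges
\[ y=y_0\lrar y_1\lrar y_2\lrar\cdots. \]
Composition with an edge of this chain takes every morphism of $B$ to a
morphism of $X$, and it is an equivalence on the morphisms of $X$. Hence
\[ \colim_k\Map_B(x,y_k)\simeq\Map_X(x,y). \]
As a functor of $x$, the right hand side inverts the marked edges. By the
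Yoneda lemma, it is therefore the mapping space in the localization of $B$ at
the marked edges. So this localization is an $\infty$-category with the same
mapping spaces as $X$. No unit is ever chosen, and no coherence problem has
to be solved.

We carry out this argument in \S\ref{s:marked}. There, adjoining identities
and localizing are packaged as one monoidal left adjoint $L$ with values in
marked simplicial sets. In \S\ref{s:complete} we transfer the model structure
along $L$ and deduce the theorem. The monoidality of $\Comp_s$ is then
immediate, and the completion functor is the derived unit of the adjunction.

\subsection*{Relation to other work}

The theorem, the definitions and most of our notation are due to
Harpaz; we follow the formulation in the 2012 preprint of~\cite{har}. His
proof rebuilds Rezk's theory without degeneracies. It involves three
successive model structures, a filtration of products of simplices by horns,
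a theory of ``Q-anodyne'' maps, and a completion functor analyzed through the
Segal--Puppe theorem. None of these is needed here. Haugseng~\cite{hau}
proves that having units is a property of category objects in any
$\infty$-category with finite limits, a generality that we do not address.
He does so by identifying them with algebras in spans and invoking Lurie's
theorem on quasi-unital algebras~\cite[\S5.4.3]{ha}. Oldervoll~\cite{old}
treats inner Kan spaces, taking Harpaz's theorem as an input. Our proof uses
no previous result on quasi-units. Its inputs are the standard facts about
unital $\infty$-categories and model categories listed in
\S\ref{ss:unital}.

The idea of adjoining identities and then localizing is not new, and the
closest earlier work is Tanaka's. In~\cite{tan}, following a suggestion of
Lurie, he shows that a quasi-category is recovered by freely adjoining new
degeneracies and inverting the old identities. There the units are given in
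advance, and the proof uses necklaces. Our Proposition~\ref{p:theta} is the
analogue of that result for simplicial spaces. He also gives a version for
$A_\infty$-categories with homotopy units in~\cite[Lemma 2.17]{tan2}. For
semi-simplicial \emph{sets}, Steimle~\cite{ste} constructs degeneracies
combinatorially, and Henry~\cite{hen} and Sattler~\cite{sat} compare marked
semi-simplicial sets with marked simplicial sets. Our $L$ is a version for
spaces of the left adjoint in that comparison.

Computing a localization by a colimit of representables is also a known
device. Lemma~\ref{l:telescope} is an elementary instance of Cisinski's
calculus of fractions~\cite[\S7.2]{cis}, and a similar argument computes
morphisms in wrapped Fukaya categories~\cite{gps}. What we contribute is the
observation that quasi-unitality is exactly what makes this device apply to
$B$, together with the deduction of the full theorem from it.

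\section{Preliminaries and overview}\label{s:prelim}

\subsection{Basic definitions}

A \textbf{space} is a simplicial set, and $\Top$ is the category of spaces
with the Kan model structure. Let $\Delta_s\subseteq\Delta$ be the
subcategory of injective maps. We consider simplicial spaces
$\Delta^{\op}\to\Top$ and semi-simplicial spaces $\Delta_s^{\op}\to\Top$. In
both cases the Reedy cofibrations are the levelwise injections. We write
$\Delta^n$ for the standard simplex in $\Top$, and $\Delta[n]$, $\Delta_s[n]$
for the levelwise discrete simplicial and semi-simplicial spaces represented
by $[n]$.

The functor $\F$ that forgets degeneracies preserves Reedy fibrancy. It has a
left adjoint $\LK$, given by
\begin{equation}\label{e:lk}
\LK(X)_n=\coprod_{[n]\twoheadrightarrow[k]}X_k .
\end{equation}

\begin{define}
A \textbf{semiSegal space} is a Reedy fibrant semi-simplicial space $X$ whose
Segal maps $X_n\to X_1\times_{X_0}\cdots\times_{X_0}X_1$ are weak
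equivalences. Its \textbf{objects} and \textbf{edges} are the vertices of
$X_0$ and $X_1$. We write $\Map_X(x,y)$ for the fiber over $(x,y)$ of the
source and target map $(s,t):X_1\to X_0\times X_0$. Through $X_2$, an edge
$f:x\to y$ determines homotopy classes of maps
\[ f_*:\Map_X(z,x)\to\Map_X(z,y),\qquad f^*:\Map_X(y,z)\to\Map_X(x,z). \]
It is \textbf{invertible} if both are weak equivalences for every object $z$.
\end{define}

Composition is associative up to homotopy, so invertible edges satisfy
$2$-out-of-$3$. Maps of semiSegal spaces commute with $f_*$ and $f^*$ up to
homotopy.

\subsection{Marked semi-simplicial spaces}

A \textbf{marked semi-simplicial space} is a pair $(X,A)$ with
$A\subseteq X_1$ a simplicial subset. We often omit $A$ from the notation.
These pairs, with the maps that preserve markings, form a locally presentable
category $\M$. A colimit in $\M$ is the underlying colimit, marked by the
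union of the images of the markings. We put $X^\flat=(X,\emptyset)$ and
$X^\sharp=(X,X_1)$.

The \textbf{geometric product}~\cite{rs} is the semi-simplicial subspace
$X\otimes X'$ of $\F(\LK X\times\LK X')$ formed by the summands
$X_k\times X'_l$ whose two surjections $[n]\to[k]$ and $[n]\to[l]$ are jointly
injective. Every pair of surjections out of $[n]$ factors uniquely as a
surjection followed by a jointly injective pair. Hence
\begin{equation}\label{e:lk-monoidal}
\LK(X\otimes X')\cong\LK X\times\LK X' .
\end{equation}
Given markings $A$ and $A'$, we mark $X\otimes X'$ by
$(A\times X'_0)\sqcup(X_0\times A')\sqcup(A\times A')$. This makes $\M$ a
closed symmetric monoidal category, with unit $\Delta_s[0]$ and internal
mapping objects $W^X$. We regard a space $K$ as an object of $\M$
concentrated in degree $0$. The mapping space $\Map^+(X,W)$ has as
$k$-simplices the maps $\Delta^k\otimes X\to W$.

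A \textbf{marked equivalence} is a levelwise weak equivalence which induces a
bijection between the components in degree $1$ that meet the markings. Marked
equivalences satisfy $2$-out-of-$3$ and include the simplicial homotopy
equivalences. We call $(X,A)$ \textbf{marked-fibrant} if $X$ is Reedy fibrant
and $A$ is a union of components of $X_1$.

\begin{define}
Let $(X,A)$ be marked-fibrant. Suppose that $X$ is a semiSegal space and that
its marked edges are exactly the invertible ones. We call $(X,A)$ a
\begin{enumerate}
\item \textbf{quasi-unital} marked semiSegal space if every object is the
source of a marked edge;
\item \textbf{complete} marked semiSegal space if $s,t:A\to X_0$ are weak
equivalences.
\end{enumerate}
These span full subcategories $\QsS$ and $\CsS$ of $\M$. They are
\textbf{topological}, in the sense that their mapping spaces are Kan
complexes.
\end{define}

In the complete case $s$ and $t$ are trivial fibrations, so
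$\CsS\subseteq\QsS$. Both conditions are invariant under marked equivalences
between marked-fibrant objects. We write $\Eq_X(x,y)\subseteq\Map_X(x,y)$ for
the union of the components of marked edges.

\begin{define}
A map $f:X\to X'$ in $\QsS$ is a \textbf{Dwyer--Kan equivalence}, or
\textbf{DK-equivalence}, if
\begin{enumerate}
\item it induces weak equivalences $\Map_X(x,y)\to\Map_{X'}(fx,fy)$ and
$\Eq_X(x,y)\to\Eq_{X'}(fx,fy)$ for all objects $x,y$;
\item every object of $X'$ is joined to some $f(x)$ by a zigzag of marked
edges and paths in $X'_0$.
\end{enumerate}
\end{define}

Finally, for a simplicial space $Y$ we put $\F^+(Y)=(\F Y,s_0Y_0)$. This
functor preserves colimits, levelwise injections and tensors with spaces. It
therefore has a simplicial right adjoint, given by
$\RK^+(W)_n=\Map^+(\F^+\Delta[n],W)$.

\subsection{The unital theory}\label{ss:unital}

By an $\infty$-category we mean a quasi-category. Besides the Yoneda lemma
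and the basic properties of adjunctions, we use the following results.

\begin{enumerate}
\item[(U1)] \cite[\S\S3.1.3--3.1.5]{htt}. Marked simplicial sets form a
combinatorial model category $\mSet$ which satisfies the pushout-product
axiom for $\times$. Its cofibrations are the monomorphisms. Its fibrant
objects are the $C^\natural$, that is, the $\infty$-categories $C$ marked by
their equivalences. It is simplicial, with tensors $K^\sharp\times Z$ and
mapping spaces $\Map^\sharp$. The functor $K\mapsto K^\flat$ is a left
Quillen equivalence from the Joyal model structure. If $B$ is an
$\infty$-category and $\ell:(B,S)\to C^\natural$ is a weak equivalence, then
$\ell$ is a \textbf{localization} at $S$: for every $\infty$-category $E$,
restriction identifies $\Fun(C,E)$ with the full subcategory of $\Fun(B,E)$
spanned by the functors that invert $S$.

\item[(U2)] \cite[Theorems 7.2 and 7.7]{rez}. The Reedy model structure on
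simplicial spaces has a simplicial, Cartesian left Bousfield localization
$\Comp$ whose fibrant objects are the complete Segal spaces. A weak
equivalence in $\Comp$ between Segal spaces is essentially surjective and
induces weak equivalences on mapping spaces.

\item[(U3)] \cite[\S4]{jt}. For an $\infty$-category $C$, the maximal Kan
complexes $N(C)_n=\Fun(\Delta^n,C)^{\simeq}$ form a complete Segal space,
with the same objects, mapping spaces and composition as $C$. Regarding a
simplicial set as a levelwise discrete simplicial space is a left Quillen
equivalence from the Joyal model structure to $\Comp$.

\item[(U4)] \cite[Theorem 2.23]{left}. Let $L$ be a left adjoint from a
locally presentable category to a combinatorial model category. Call $f$ a
cofibration or a weak equivalence if $Lf$ is one. If every map with the right
lifting property against all cofibrations is a weak equivalence, then these
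classes define a combinatorial model structure.
\end{enumerate}

All our model categories are simplicial and have only cofibrant objects. In
such a category, $f$ is a weak equivalence if and only if $\Map(f,W)$ is one
for every fibrant $W$, and the weak equivalences between fibrant objects are
the simplicial homotopy equivalences. Recall also that a right Quillen
equivalence preserves and reflects weak equivalences between fibrant objects.

It will be convenient to combine (U1) and (U3), as follows
(compare~\cite{ara}). For a simplicial space $Y$, let $D(Y)\in\mSet$ be the
diagonal $[k]\mapsto(Y_k)_k$, marked by the image of
$s_0:(Y_0)_1\to(Y_1)_1$. The functor $D$ preserves colimits, finite products
and monomorphisms, and $D(K\times\Delta[n])=K^\sharp\times(\Delta^n)^\flat$.
So it has a simplicial right adjoint
$N(Z)_n=\Map^\sharp((\Delta^n)^\flat,Z)$, and $N(C^\natural)$ is the $N(C)$
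of (U3).

\begin{lem}\label{l:diagonal}
The adjunction $D:\Comp\rightleftarrows\mSet:N$ is a Quillen equivalence.
\end{lem}
\begin{proof}
We have $\Map^\sharp(DY,C^\natural)\cong\Map(Y,NC)$, and $NC$ is fibrant.
Hence $D$ preserves weak equivalences and is left Quillen. Its composite with
the Quillen equivalence of (U3) is the Quillen equivalence $K\mapsto K^\flat$
of (U1).
\end{proof}

\section{Marked semiSegal spaces}\label{s:marked}

In this section we attach an $\infty$-category to each quasi-unital marked
semiSegal space and compute its mapping spaces.

\subsection{Adjoining identities}

By~\eqref{e:lk}, the set of edges of $D(\LK X)$ is $(X_0)_1\sqcup(X_1)_1$,
and the first summand is marked.

\begin{define}
Let $L(X,A)\in\mSet$ be $D(\LK X)$ with the edges in $A_1\subseteq(X_1)_1$
marked as well. For $Z\in\mSet$, let $R(Z)\in\M$ be $\F N(Z)$ marked by
$\Map^\sharp((\Delta^1)^\sharp,Z)$. For an $\infty$-category $C$ we write
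$R(C)$ for $R(C^\natural)$.
\end{define}

\begin{lem}\label{l:formal}\
\begin{enumerate}
\item $L$ is left adjoint to $R$.
\item $L$ is strong symmetric monoidal, and $L(K)=K^\sharp$ for a space $K$.
In particular $\Map^\sharp(LX,Z)\cong\Map^+(X,RZ)$.
\item A map $f$ is levelwise injective if and only if $Lf$ is a monomorphism.
\item For an $\infty$-category $C$, the object $R(C)$ is complete, and its
marked edges are the equivalences of $C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Maps $X\to\F NZ$ correspond to maps $g:D(\LK X)\to Z$. A $k$-simplex $a$
of $A$ lands in the marking of $RZ$ exactly when the associated map
$\Delta^k\times\Delta^1\to Z$ sends all edges to marked edges. The edges
which are constant in the second coordinate always go to marked edges. The
others go to the images under $g$ of the $1$-simplices of $a$. So the map
preserves markings if and only if $g(A_1)$ is marked.

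(2) On underlying simplicial sets this follows from~\eqref{e:lk-monoidal}.
The marked edges of $L(X\otimes X')$ and of $LX\times LX'$ are both the
$1$-simplices of $(X_0\sqcup A)\times(X'_0\sqcup A')$. The formula for $L(K)$
holds because $\LK(K)$ is constant.

(3) By~\eqref{e:lk}, $Lf$ is injective if and only if each $f_n$ is injective
on $k$-simplices for all $k\geq n$. Since degeneracy operators are injective,
this says that $f_n$ is injective.

(4) By (U3), $\F N(C)$ is a semiSegal space. The marking is the union of the
components of $N(C)_1$ that consist of equivalences, and by the Yoneda lemma
these are the invertible edges. As $N(C)$ is complete, $s_0$ is a weak
equivalence from $N(C)_0$ to the marking. It is a section of $s$ and of $t$,
so these are weak equivalences too.
\end{proof}

\subsection{Inverting the marked edges}

The following theorem is the heart of the paper.

\begin{thm}\label{t:key}
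Let $(X,A)$ be quasi-unital and let $L(X,A)\to C^\natural$ be a weak
equivalence. Then the adjoint map $\eta:X\to R(C)$ is a DK-equivalence.
\end{thm}

We first isolate the part of the argument that concerns only unital
$\infty$-categories. Presheaves take values in the $\infty$-category of
spaces.

\begin{lem}\label{l:telescope}
Let $\ell:B\to C$ be a localization at $S$.
\begin{enumerate}
\item The functor $\ell$ is essentially surjective.
\item Let $y_0\to y_1\to\cdots$ be a sequence of edges in $S$, and suppose
that the presheaf $P=\colim_k\Map_B(-,y_k)$ inverts $S$. Then
$P\simeq\Map_C(\ell-,\ell y_0)$, and this equivalence identifies the
canonical map $\Map_B(-,y_0)\to P$ with the map induced by $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $C'\subseteq C$ be the full subcategory on the essential image. The
functor $B\to C'$ inverts $S$, so it extends up to equivalence to $C\to C'$.
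By the universal property, the composite $C\to C'\subseteq C$ is equivalent
to the identity.

(2) By the universal property, $\ell^*$ identifies presheaves on $C$ with
presheaves on $B$ that invert $S$. So $P\simeq\ell^*Q$ for some $Q$. For
every presheaf $G$ on $C$ we get
\[ \Map(Q,G)\simeq\Map(P,\ell^*G)\simeq\lim_kG(\ell y_k)\simeq G(\ell y_0), \]
because each $\ell y_k\to\ell y_{k+1}$ is an equivalence. The composite is
evaluation at the image of $\id_{y_0}$ in $P(y_0)\simeq Q(\ell y_0)$. Thus
$Q\simeq\Map_C(-,\ell y_0)$, with this point corresponding to
$\id_{\ell y_0}$. The two maps out of $\Map_B(-,y_0)$ now agree on
$\id_{y_0}$, and so they are homotopic by the Yoneda lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:key}]
\textbf{Step 1: adjoining identities.} Put $Y=\LK X$, so that $Y_0=X_0$ and
$Y_1=X_0\sqcup X_1$. A surjection $[n]\to[k]$ amounts to a choice of the
pairs $\{i-1,i\}$ that it collapses. Hence these surjections index both the
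summands of $Y_n$ and those of the $n$-fold homotopy fiber product
$Y_1\times^h_{Y_0}\cdots\times^h_{Y_0}Y_1$. On the summand of $[n]\to[k]$ the
factors $X_0$ cancel, and the Segal map of $Y$ becomes the $k$-th Segal map of
$X$. So a Reedy fibrant replacement of $Y$ is a Segal space. Its mapping space
from $x$ to $y$ is, up to equivalence, the disjoint union of $\Map_X(x,y)$
and the space of paths from $x$ to $y$ in $X_0$.

Choose a trivial cofibration $DY\to B^\natural$. By Lemma~\ref{l:diagonal},
the adjoint $Y\to N(B)$ is a weak equivalence in $\Comp$. It restricts to a
map of semiSegal spaces $X\to\F N(B)$, by which we regard objects and edges
of $X$ as objects and edges of $B$. Applying (U2) to the Reedy fibrant
replacement of $Y$, we find:
\begin{enumerate}
\item[(a)] Every object of $B$ is equivalent to an object of $X$.
\item[(b)] The map $\Map_X(x,y)\to\Map_B(x,y)$ is an equivalence onto a union
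of components.
\item[(c)] For an edge $f:y\to y'$ of $X$, the map $f_*$ carries all of
$\Map_B(x,y)$ into the components of $\Map_B(x,y')$ that come from $X$.
\end{enumerate}
For (c), note that a surjection out of $[2]$ which separates $1$ from $2$
also separates $0$ from $2$. So if the last edge of a triangle of $Y$ lies in
the summand $X_1$, then so does its long edge.

\medskip\noindent\textbf{Step 2: localizing.} Let $S$ consist of the
equivalences of $B$ and the images of the edges in $A_1$. Then
$L(X,A)\to(B,S)$ is a pushout of $DY\to B^\natural$, hence a trivial
cofibration. The given weak equivalence therefore extends to a weak
equivalence $\ell:(B,S)\to C^\natural$. By (U1), $\ell$ is a localization at
$S$, and $\eta$ is the composite $X\to\F N(B)\to\F N(C)$.

The image of a $1$-simplex of $A$ is the diagonal of a square in $B$ in which
two opposite sides are marked edges of $X$ and the other two are
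equivalences. Thus a functor on $B$ inverts $S$ as soon as it inverts the
marked edges of $X$.

\medskip\noindent\textbf{Step 3: the mapping spaces.} Fix an object $y$ of
$X$. By quasi-unitality there is a sequence of marked edges
$y=y_0\to y_1\to\cdots$. Put $P=\colim_k\Map_B(-,y_k)$, and let $x$ be an
object of $X$. By (c), the components that come from $X$ form a subdiagram of
$k\mapsto\Map_B(x,y_k)$ with the same colimit. By (b), its terms are the
spaces $\Map_X(x,y_k)$. Its transition maps are equivalences, because marked
edges are invertible. Hence the composite
\begin{equation}\label{e:telescope}
\Map_X(x,y)\lrar\Map_B(x,y)\lrar P(x)
\end{equation}
is an equivalence.

For a marked edge $w:x'\to x$, the equivalences~\eqref{e:telescope} identify
$P(w)$ with $w^*:\Map_X(x,y)\to\Map_X(x',y)$. This is an equivalence, again
by invertibility. So $P$ inverts $S$. Lemma~\ref{l:telescope}(2) now
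identifies~\eqref{e:telescope} with
\[ \eta:\Map_X(x,y)\lrar\Map_C(\eta x,\eta y), \]
which is therefore an equivalence.

It follows that an edge of $X$ is invertible whenever its image in $C$ is an
equivalence. The converse holds because $\eta$ preserves markings. So $\eta$
also induces equivalences on the spaces $\Eq$. Finally, every object of $C$
is equivalent to some $\eta(x)$, by (a) and Lemma~\ref{l:telescope}(1).
\end{proof}

\section{Complete marked semiSegal spaces}\label{s:complete}

We now derive the Main Theorem from Theorem~\ref{t:key}. The one further fact
that we need about semiSegal spaces is the following. It appears
in~\cite{har}, and it has a direct proof.

\subsection{Dwyer--Kan equivalences}

\begin{lem}\label{l:dk}
A DK-equivalence $f:(X,A)\to(X',A')$ between complete marked semiSegal spaces
is a marked equivalence.
\end{lem}
\begin{proof}
Let $A_x$ be the space of marked edges with source $x$. It is contractible,
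and $t:A_x\to X_0$ is a Kan fibration with fibers $\Eq_X(x,y)$.

The endpoints of a marked edge $h:y\to z$ lie in the same component of $X_0$.
Indeed, by completeness there is a marked edge $g:x\to y$, and both $g$ and a
composite $hg$ belong to the connected space $A_x$. The same is true in $X'$.
Hence $f_0$ is surjective on components, and $t$ maps $A'_{fx}$ into the
component of $f(x)$. The square
\[ \xymatrix{
A_x\ar[r]\ar[d]_t & A'_{fx}\ar[d]^t\\
X_0\ar[r]^{f_0} & X'_0 } \]
is homotopy Cartesian, since $f$ induces equivalences on the vertical fibers.
Both upper corners are contractible, so the homotopy fiber of $f_0$ over
$f(x)$ is contractible. Thus $f_0$ is a weak equivalence. Comparing fibers
over $X_0\times X_0$ shows that $f_1$ and $A\to A'$ are weak equivalences.
The Segal condition then gives the same for every $f_n$.
\end{proof}

Together with Lemma~\ref{l:formal}(4), this yields:

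\begin{cor}\label{c:unit}
If $X$ is complete, then the map $\eta$ of Theorem~\ref{t:key} is a marked
equivalence.\qed
\end{cor}

\subsection{The complete semiSegal model structure}

\begin{thm}\label{t:model}
There is a left proper combinatorial model structure $\Comp_s$ on $\M$ whose
cofibrations are the levelwise injections, and in which $f$ is a weak
equivalence if and only if $Lf$ is one. Furthermore:
\begin{enumerate}
\item $\Comp_s$ is a symmetric monoidal simplicial model category.
\item $L:\Comp_s\rightleftarrows\mSet:R$ is a Quillen equivalence.
\item The fibrant objects of $\Comp_s$ are the complete marked semiSegal
spaces.
\end{enumerate}
\end{thm}
\begin{proof}
Let $p:X\to X'$ have the right lifting property against all levelwise
injections. Lifting against $\emptyset\to X'$ gives a section $\sigma$.
Lifting against $\partial\Delta^1\otimes X\to\Delta^1\otimes X$ gives a
homotopy from $\sigma p$ to the identity. So $p$ is a simplicial homotopy
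equivalence, and hence so is $Lp$. The model structure now exists by (U4) and
Lemma~\ref{l:formal}(3). It is left proper because all objects are cofibrant.

(1) By Lemma~\ref{l:formal}(2), $L$ takes pushout-products to
pushout-products and takes $K$ to $K^\sharp$. Since $L$ preserves and
reflects cofibrations and weak equivalences, the axioms follow from those of
$\mSet$.

(2) The functor $L$ is left Quillen and reflects weak equivalences.
By~\cite[Corollary 1.3.16]{hov}, it suffices to show that the counit
$LR(C)\to C^\natural$ is a weak equivalence for every $\infty$-category $C$.
Choose a trivial cofibration $LR(C)\to C_1^\natural$, and extend the counit to
$e:C_1\to C$. By the triangle identity, the composite
\[ R(C)\xrightarrow{\ \eta\ }R(C_1)\xrightarrow{\ Re\ }R(C) \]
is the identity. By Corollary~\ref{c:unit}, $\eta$ is a levelwise
equivalence. Hence so is $Re$, and therefore so is $Ne$. By
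Lemma~\ref{l:diagonal}, $e$ is a weak equivalence, and so the counit is one.

(3) For $(X,A)\in\M$ choose a weak equivalence $LX\to C^\natural$. By (2),
its adjoint $\eta:X\to R(C)$ is a weak equivalence with fibrant target.

Suppose that $X$ is fibrant. Then $\Map^+(-,X)$ takes the cofibrations
$\partial\Delta_s[n]^\flat\to\Delta_s[n]^\flat$ and
$\Delta_s[1]^\flat\to\Delta_s[1]^\sharp$ to Kan fibrations. This says that
$X$ is Reedy fibrant and that $A$ is a union of components of $X_1$.
Moreover, $\eta$ is a simplicial homotopy equivalence, hence a marked
equivalence. Since $R(C)$ is complete, so is $X$.

Conversely, suppose that $X$ is complete. Factor $\eta$ as a cofibration
$i:X\to X'$ followed by a trivial fibration $p$. Then $X'$ is fibrant. The
map $p$ is a marked equivalence by the first paragraph of the proof, and
$\eta$ is one by Corollary~\ref{c:unit}. Hence so is $i$. As $X$ is Reedy
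fibrant, $i$ has a retraction $r$ on underlying semi-simplicial spaces. Any
component of $X'_1$ that meets the marking also meets $i(A)$, and $A$ is a
union of components, so $r$ preserves markings. Thus $X$ is a retract of
$X'$, and it is fibrant.
\end{proof}

\begin{rem}
By (1) and (3), a map $f$ is a weak equivalence if and only if $\Map^+(f,W)$
is one for every complete $W$. So our $\Comp_s$ has the same cofibrations and
weak equivalences as the model category of that name in~\cite{har}, which is
obtained there by two Bousfield localizations.
\end{rem}

\subsection{Completion}

Choose a functorial fibrant replacement $LX\to C_X^\natural$. We define the
\textbf{completion} of $X\in\QsS$ to be $\widehat X=R(C_X)$. It comes with a
natural map $\eta_X:X\to\widehat X$. The next theorem is part (1) of the Main
Theorem.

\begin{thm}
Completion is left adjoint to the inclusion $\CsS\subseteq\QsS$, and it
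inverts exactly the DK-equivalences. Consequently $\CsS$ is the localization
of $\QsS$ at the DK-equivalences.
\end{thm}
\begin{proof}
By Theorem~\ref{t:model}, $\eta_X$ is a weak equivalence in $\Comp_s$, and
complete objects are fibrant. So $\Map^+(\widehat X,W)\to\Map^+(X,W)$ is an
equivalence for every $W\in\CsS$. This gives the
adjunction~\cite[Proposition 5.2.7.8]{htt}.

Let $f:X\to X'$ be a map in $\QsS$, and let $g:C_X\to C_{X'}$ be the induced
functor. As $R$ is a right Quillen equivalence, $\widehat f=Rg$ is an
equivalence if and only if $g$ is, that is, if and only if $g$ is fully
faithful and essentially surjective.

We apply Theorem~\ref{t:key} to $X$ and to $X'$. It shows that $g$ is fully
faithful if and only if $f$ induces equivalences on mapping spaces. In that
case $g$ reflects equivalences, so $f$ also induces equivalences on the
spaces $\Eq$. It also shows that every object of $C_X$ or $C_{X'}$ comes, up
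to equivalence, from $X$ or $X'$ respectively. Two objects of $X'$ become
equivalent in $C_{X'}$ if and only if they are joined by a zigzag of marked
edges and paths. So $g$ is essentially surjective if and only if $f$
satisfies the second condition for a DK-equivalence.

The last assertion follows from~\cite[Proposition 5.2.7.12]{htt}.
\end{proof}

\subsection{Proof of the main theorem}

For a simplicial space $Y$, apply the diagonal to the counit
$\LK\,\F Y\to Y$. The resulting map sends marked edges of $L\F^+Y$ to marked
edges of $DY$. We obtain a simplicial natural transformation
\[ \theta_Y:L\F^+(Y)\lrar D(Y). \]

\begin{prop}\label{p:theta}
The map $\theta_Y$ is a weak equivalence for every $Y$.
\end{prop}
\begin{proof}
The only equivalences in the $\infty$-category $\Delta^n$ are the identities.
So $(\Delta^n)^\flat$ is fibrant and $R(\Delta^n)=\F^+\Delta[n]$. Under this
identification $\theta_{\Delta[n]}$ is the counit of $L\dashv R$, which is a
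weak equivalence by Theorem~\ref{t:model}(2).

Now let $C$ be an $\infty$-category. By adjunction,
$\Map^\sharp(\theta_Y,C^\natural)$ is obtained by applying $\Map(Y,-)$ to a
map $N(C)\to\RK^+R(C)$. By the case $Y=\Delta[n]$, this map is a levelwise
equivalence. Its source is Reedy fibrant, and so is its target, because
$L\F^+$ takes $\partial\Delta[n]\to\Delta[n]$ to a cofibration. Every $Y$ is
Reedy cofibrant, so $\Map^\sharp(\theta_Y,C^\natural)$ is an equivalence.
\end{proof}

\begin{thm}\label{t:quillen}
The adjunction $\F^+:\Comp\rightleftarrows\Comp_s:\RK^+$ is a Quillen
equivalence. The functor $\RK^+:\CsS\to\CS$ is an equivalence of topological
categories.
\end{thm}
\begin{proof}
The functor $\F^+$ preserves cofibrations. It preserves weak equivalences by
Proposition~\ref{p:theta}, since $D$ preserves them and $L$ reflects them. On
homotopy categories we have $L\circ\F^+\cong D$, and both $L$ and $D$ are
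equivalences. Hence $\F^+$ is a left Quillen equivalence.

In particular, for $V,W\in\CsS$ the counit $\F^+\RK^+V\to V$ is a weak
equivalence, so
\[ \Map^+(V,W)\lrar\Map^+(\F^+\RK^+V,W)\cong\Map(\RK^+V,\RK^+W) \]
is an equivalence. A complete Segal space $Y$ is homotopy equivalent to
$\RK^+W$, where $W$ is a fibrant replacement of $\F^+Y$.
\end{proof}

\subsection{Monoidality}

The lax monoidal structure on $\F^+$ consists of the maps
\[ \alpha:\F^+Y\otimes\F^+Y'\lrar\F^+(Y\times Y'),\qquad
   u:\Delta_s[0]\lrar\F^+\Delta[0]. \]
Here $u$ is the inclusion of the vertex. The map $\alpha$ is adjoint,
via~\eqref{e:lk-monoidal}, to the product of the counits $\LK\,\F Y\to Y$ and
$\LK\,\F Y'\to Y'$. It preserves markings because a pair of degenerate edges
is degenerate. For $W\in\M$, the map $\alpha$, evaluation and the counit give
a map $\F^+(\RK^+(W)^Y)\otimes\F^+Y\to W$. We denote its adjoint by
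\[ c:\F^+\bigl(\RK^+(W)^Y\bigr)\lrar W^{\F^+Y}. \]

\begin{prop}
The maps $\alpha$ and $u$ are weak equivalences in $\Comp_s$. If $W$ is
complete, then so is $c$. For $V,W\in\CsS$ there is a natural equivalence
\[ \RK^+(W^V)\simeq\RK^+(W)^{\RK^+(V)}. \]
\end{prop}
\begin{proof}
Use the monoidal structures of $L$ and $D$ to identify sources and targets.
The definitions then give
\[ \theta_{Y\times Y'}\circ L\alpha=\theta_Y\times\theta_{Y'},\qquad
   \theta_{\Delta[0]}\circ Lu=\id . \]
Products of weak equivalences in $\mSet$ are weak equivalences. So
Proposition~\ref{p:theta} shows that $L\alpha$ and $Lu$ are weak
equivalences, and hence so are $\alpha$ and $u$.

Let $W$ be complete and let $T$ be a simplicial space. Write $[-,-]$ for
morphisms in the homotopy categories. By Theorem~\ref{t:quillen} and the
first part, there are bijections
\begin{align*}
[\F^+T,\F^+(\RK^+(W)^Y)]&\cong[T\times Y,\RK^+W]\cong[\F^+(T\times Y),W]\\
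&\cong[\F^+T\otimes\F^+Y,W]\cong[\F^+T,W^{\F^+Y}].
\end{align*}
By naturality of $\alpha$, their composite is composition with $c$. Every
object of $\Comp_s$ is weakly equivalent to some $\F^+T$, so $c$ is a weak
equivalence.

Finally, take $Y=\RK^+V$. The counit $\F^+Y\to V$ is a weak equivalence, so
$W^V\to W^{\F^+Y}$ is a weak equivalence between fibrant objects. Applying
$\RK^+$ to it, and taking the adjoint of $c$, we obtain weak equivalences
\[ \RK^+(W^V)\lrar\RK^+\bigl(W^{\F^+Y}\bigr)\longleftarrow\RK^+(W)^Y .
   \qedhere \]
\end{proof}

This completes the proof of the Main Theorem.

\end{document}
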